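# Cahn–Hilliard energies with oscillating wells: the sharp-interface limit under optimal scale separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cahn–Hilliard energies with interface width $\varepsilon$ in a periodic or random medium of scale $\delta\ll\varepsilon$. The potential may change sign, and its wells may oscillate. For such potentials, convergence to the homogenized perimeter was known only when $\delta\ll\varepsilon^{3/2}$. We show that, after an affine function is subtracted from the potential, $\delta\ll\varepsilon$ suffices in periodic media, and in independent random media of dimension $d\ge3$. For planar media with random well depths, the necessary and sufficient condition is $\delta\ll\varepsilon|\log\varepsilon|^{-3/4}$. For nonnegative potentials, no correction and no logarithm are needed in any dimension $d\ge2$, as Morfe and Wagner expected for the random checkerboard.

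## 1. Results

### Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and put $Y=[0,1)^d$ and $I=[-M,M]$ with $M\ge1$. The medium is
$$\mathsf a(y)=\mathsf a_z(y-z),\qquad W(y,s)=W_z(y-z,s)\qquad(y\in z+Y,\ z\in\mathbb Z^d),$$
where the pairs $(\mathsf a_z,W_z)$ are independent and identically distributed. The medium is *periodic* if they are deterministic. We assume:

* **(A1)** $\mathsf a_z$ is a measurable symmetric matrix field with $\Lambda^{-1}\le\mathsf a_z\le\Lambda$, and $W_z\in L^1(Y;C(I))$ has norm at most $\Lambda$.
* **(A2)** $\bar W(s)=\mathbb E\int_YW_0(y,s)\,dy$ is Lipschitz and nonnegative on $I$, and vanishes exactly at $\pm1$.

Nothing is assumed about the sign or the wells of $W(y,\cdot)$.

Write $|\xi|_{\mathsf a}^2=\xi\cdot\mathsf a\xi$. Throughout, $\eta:=\delta/\varepsilon\to0$. Define
$$F_\varepsilon(u)=\int_\Omega\frac\varepsilon2|\nabla u|^2_{\mathsf a(x/\delta)}+\frac1\varepsilon W(x/\delta,u)\,dx$$
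for $u\in H^1(\Omega;I)$, and $F_\varepsilon=+\infty$ otherwise. Under the hypotheses of [W] and [MW1], truncation reduces the problem to $I$-valued functions.

Let $\bar{\mathsf a}$ be the homogenized matrix of $\mathsf a$. The limit functional is
$$F_0(u)=c_W\int_{\Omega\cap\partial^*\{u=1\}}|\nu|_{\bar{\mathsf a}}\,d\mathcal H^{d-1},\qquad c_W=\int_{-1}^1\sqrt{2\bar W},$$
on $BV(\Omega;\{\pm1\})$, and $+\infty$ otherwise.

We write $G_\varepsilon\to F_0$ for Γ-convergence in probability with compactness. This means that every sequence $\varepsilon\to0$ has a subsequence along which, almost surely, $G_\varepsilon$ Γ-converges to $F_0$ in $L^1(\Omega)$ and sequences with $G_\varepsilon(u_\varepsilon)\le C$ are precompact in $L^1(\Omega)$.

### Previous results

*Periodic media with fixed wells.* Convergence was proved for $\delta\ll\varepsilon^{3/2}$ in [ABC, H]. It was proved for all $\delta\ll\varepsilon$ by Cristoferi, Fonseca and Ganedi [CFG1] when $\mathsf a=\mathrm{Id}$, and by Morfe and Wagner [MW1] for oscillating $\mathsf a$.

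*Moving wells.* Wojtowytsch [W] treats $\mathsf a=\mathrm{Id}$ and potentials that are Lipschitz in $s$. His main theorem requires either $W\ge-C\delta$ near the wells or $\delta\ll\varepsilon^{3/2}$. He shows that otherwise $\inf F_\varepsilon$ can tend to $-\infty$. For random checkerboards, his compatibility condition also requires $\delta\ll\varepsilon^{1+2/d}$. The opposite regime $\delta\gg\varepsilon$ is studied in [CFG2].

*Random media.* Morfe and Wagner [MW1] treat stationary ergodic media with potentials $\theta(y)W(s)\ge0$. For the random checkerboard they require $\eta|\log\varepsilon|^{1/d}\to0$. In [MW2] they show that this is sharp for $d=1$. They expect that the logarithm can be removed for $d\ge2$, and leave this open. Dirr and Orlandi [DO] treat a random linear field at scale $\delta=\varepsilon$, of amplitude $O(1/|\log\varepsilon|)$, for $d\ge3$.

### New results

For numbers $g_\varepsilon,h_\varepsilon$, put
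$$G_\varepsilon(u)=F_\varepsilon(u)-\frac1\varepsilon\int_\Omega(g_\varepsilon+h_\varepsilon u)\,dx.$$

**Theorem 1.** *Assume (A1), (A2), $\eta\to0$, and one of the following:*

* *(i) $d\ge3$;*
* *(ii) the medium is periodic;*
* *(iii) $W\ge0$, or $W$ is even in $s$;*
* *(iv) $d=2$, $\mathsf a$ is deterministic, and $\eta|\log\varepsilon|^{3/4}\to0$.*

*Then there are deterministic $g_\varepsilon,h_\varepsilon\to0$ such that $G_\varepsilon\to F_0$. Recovery sequences for nonconstant $u$ can be chosen with $\int u_\varepsilon=\int u$. In case (iii), $h_\varepsilon=0$. If $W\ge0$, then also $g_\varepsilon=0$, so that $F_\varepsilon\to F_0$.*

Under the Cahn–Hilliard constraint $\int u=m|\Omega|$ with $|m|<1$, the difference $F_\varepsilon-G_\varepsilon$ is constant. Hence constrained minimizers of the *unmodified* energy converge, along subsequences, to constrained minimizers of $F_0$. The last assertion of Theorem 1 settles the question in [MW2], including for random $\mathsf a$.

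The rate in (iv) is sharp.

**Theorem 2.** *Let $d=2$ and $\mathsf a=\mathrm{Id}$, and suppose that $\int_Y(W_0(y,1)-W_0(y,-1))\,dy$ is not almost surely zero. If $\limsup\eta|\log\varepsilon|^{3/4}>0$, then there are no deterministic $g_\varepsilon,h_\varepsilon\to0$ for which $G_\varepsilon\to F_0$.*

We also identify the limit at the critical scale $\delta\sim\varepsilon^{3/2}$.

**Theorem 3.** *Let the medium be periodic, with $\mathsf a=\mathrm{Id}$, $M>1$ and $W_0\in L^2(Y;C^1(I))$. Put*
$$Q(s)=\frac12\int_Y\big|\nabla\Delta^{-1}\big(\partial_sW(\cdot,s)-\bar W'(s)\big)\big|^2dy,$$
*where $\Delta$ is the periodic Laplacian. Then in Theorem 1 one can take $g_\varepsilon\pm h_\varepsilon=-\eta^2(Q(\pm1)+o(1))$. In particular, if $\delta^2/\varepsilon^3\to\lambda\in[0,\infty)$, then*
$$F_\varepsilon\to F_0-\lambda\int_\Omega Q(u)\,dx.$$

We do not treat the vector-valued fields of [CFG1], the general ergodic media of [MW1], or the arbitrary deterministic arrangements of cells allowed in [W]. Some stationarity is natural here: by Theorem 3, two materials with the same $\bar W$ can need different $h_\varepsilon$.

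### Method

We cut a configuration along its large interfaces and compare each piece with a pure phase. The random error on a piece is bounded by a conditional expectation of the global minimum energy (Lemma 3). This requires no symmetry, uniqueness or nondegeneracy of the phases. An inequality that holds at all scales then forces the two phases to coexist at a single slope $h_\varepsilon$.

Several ideas are borrowed. The coarse-graining in Lemma 4 goes back to [FFS], and its use for nonlinear functions of the disorder to [DZ]. Regularization by penalized minimization is used in [W]. The exponent $3/4$ and the multiscale curve of Section 7 come from [LS, DW]; see [COP] for sharp Gaussian asymptotics.

## 2. Rescaling and basic estimates

Let $j=\lceil\eta^{-1/2}\rceil$ and $k=j^2$, so that $k\eta\to1$. Put $L=1/(k\delta)$, $D=L\Omega$ and $V(x,s)=(k\eta)^2W(kx,s)$. From now on $\mathsf a$ stands for $\mathsf a(kx)$. Define
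$$E_t(u;A)=\int_A\tfrac12|\nabla u|_{\mathsf a}^2+V(x,u)-tu,\qquad \bar E(u;A)=\int_A\tfrac12|\nabla u|_{\mathsf a}^2+\bar W(u).$$
After rescaling, $F_\varepsilon=(k\eta)^{-1}L^{1-d}E_0(\cdot\,;D)$. All competitors take values in $I$. The energies are continuous on $H^1$, so their infima are measurable and measurable near-minimizers exist.

*Cubes*, *subcubes* and *cells* are the closed lattice cubes of side $1$, $1/j$ and $1/k$. Choose a power of two $N\asymp L$ with $D\subset[-N/4,N/4]^d$, and regard $[-N/2,N/2)^d$, with its medium, as a torus $\mathbb T$. A *region* $A$ is a union of cubes of $\mathbb T$. We write $|\partial A|$ for its number of boundary faces and $\mathcal F_A$ for the σ-algebra of the medium in $A$. In Sections 2–5, distances and diameters refer to the maximum norm.

We fix a small $\kappa\in(0,1/4)$ and put $\gamma=1-\kappa$. Constants $C$ do not depend on $\kappa$ or $\varepsilon$. Terms $o(1)$ are deterministic and uniform in the functions and sets considered, but may depend on $\kappa$. "With high probability" (w.h.p.) means with probability tending to one. Truncation at $\pm c$ is denoted by $T_c$.

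For a cube $q$, summing over its subcubes $p$, put
$$\zeta_q=\sum_{p\subset q}\ \sup_{u\in H^1(p;I)}\Big(\Big|\int_pV(x,u)-\bar W(u)\Big|-\frac1j\int_p|\nabla u|^2\Big).$$

**Lemma 1.** *The $\zeta_q$ are i.i.d., $0\le\zeta_q\le C$, and $\mathbb E\zeta_q\to0$. This uses only (A1).*

*Proof.* Only the last claim needs proof. Let $\tau>0$. By truncating $W_z$ and interpolating it linearly on a fine grid of $I$, write $W_z=W_z'+W_z''$. Here $W_z'$ is bounded and Lipschitz in $s$ with a deterministic constant $C_\tau$, and $\mathbb E\|W_z''\|_{L^1(Y;C(I))}\le\tau$.

The part $W''$ contributes at most $C\tau$ to $\mathbb E\zeta_q$. In the part $W'$, replacing $u$ by its mean on $p$ costs at most
$$C_\tau j^{-1}\int_p|\nabla u|\le j^{-1}\int_p|\nabla u|^2+C_\tau' j^{-1}|p|.$$
For constant $u$, apply the law of large numbers to the $j^d$ cells of $p$. It holds uniformly in the constant, by the Lipschitz bound. ∎

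Let $\zeta(B)$ be the sum of $\zeta_q$ over the cubes overlapping $B$. For any union of subcubes $B$ and any $t=o(1)$, the definition gives
$$|E_t(u;B)-\bar E(u;B)|\le o(1)\big(\bar E(u;B)+|B|\big)+\zeta(B).\tag{1}$$

Let $U_D$ be the union of the cubes contained in $D$. Since $\Omega$ is Lipschitz, $O(N^{d-1})$ cubes meet $\partial D$, and the subcubes meeting $\partial D$ have total volume $O(N^{d-1}/j)$. Thus $|\partial U_D|\le CN^{d-1}$. By (1), (A1) and Markov's inequality, w.h.p.
$$E_t(u;D\setminus U_D)\ge-o(N^{d-1})\quad\text{for all }u.\tag{2}$$

Most of our cut-offs use the following consequence of the Cauchy–Schwarz inequality:
$$|\nabla(w\sin\vartheta)|_{\mathsf a}^2\le|\nabla w|_{\mathsf a}^2+w^2|\nabla\vartheta|_{\mathsf a}^2.\tag{3}$$
For a closed set $\Sigma$, put $\phi_\Sigma=\sin\big(\frac\pi2\min\{1,\operatorname{dist}(\cdot,\Sigma)\}\big)$.

**Lemma 2.** *Let $O\in\{D,\mathbb T\}$, $|t|\le1$, $0\le\beta\le1$ and $u_0\in L^1(O)$. Put*
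$$X=\min_u\big\{E_t(u;O)+\beta\|u-u_0\|_{L^1(O)}\big\}.$$

*(a) Every minimizer is* tame: *$\int_{q\cap O}|\nabla u|^2\le C_1$ for all cubes $q$, where $C_1=C_1(d,\Lambda,M)$.*

*(b) If $u_0$ is deterministic, then for all regions $A,A'$ we have the subgaussian bound*
$$\big\|\mathbb E[X|\mathcal F_A]-\mathbb E[X|\mathcal F_{A'}]\big\|_{\psi_2}\le\varsigma\,|A\triangle A'|^{1/2},$$
*with $\varsigma=o(1)$. One can take $\varsigma=C\eta^{d/2}$ if $\mathsf a$ is deterministic, and $\varsigma=0$ in the periodic case.*

In particular, $X-\mathbb EX=o(N^{d-1})$ w.h.p.

*Proof.* For (a), compare $u$ with $\phi_qu$ and use (3) outside $q$.

For (b), suppose first that $\mathsf a$ is deterministic. Changing one cell changes $X$ by at most $Ck^{-d}$. Apply the Azuma–Hoeffding inequality between $A\cap A'$ and each of $A,A'$.

In general, fix a cell $c$. Since $d\ge2$, there is a logarithmic cut-off $\vartheta$ that vanishes on $c$, equals $\pi/2$ beyond distance $1/j$ from $c$, and has $\int|\nabla\vartheta|^2=o(1)$. Comparing a minimizer $u$ with $u\sin\vartheta$ gives $\int_{c\cap O}|\nabla u|^2=o(1)$.

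Changing the medium in $c$ raises $X$ by at most $r_c=C(k^{-d}+\int_{c\cap O}|\nabla u|^2)$. By (a) and the last bound, $\sum_{c\subset q}r_c\le C$ and $\sum_{c\subset q}r_c^2=o(1)$. Freeze the medium outside $q$. Then $X$ has oscillation at most $C$ and, by the Efron–Stein inequality, variance $o(1)$. So its centered $\psi_2$-norm is $o(1)$. By Jensen's inequality, the same holds conditionally for the martingale increments obtained by revealing cubes one at a time. This proves (b). ∎

We also use classical stochastic homogenization [DM], in the following form.

**(H)** Almost surely, on the unit cube $q$, weak convergence $w_k\rightharpoonup w$ in $H^1(q)$ implies $\liminf\int_q|\nabla w_k|_{\mathsf a}^2\ge\int_q|\nabla w|_{\bar{\mathsf a}}^2$. For every $w$ there is such a sequence in $w+H_0^1(q)$ whose energies converge to the right side.

## 3. The pure phases

A *field* is a random element of $H^1(\mathbb T;I)$, depending on the medium and on independent auxiliary randomness. For $\rho\in I$, define
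$$f(\rho)=\inf\Big\{N^{-d}\,\mathbb EE_0(u;\mathbb T):\ u\text{ a field},\ N^{-d}\,\mathbb E\!\int_{\mathbb T}u=\rho\Big\}.$$
Mixing fields shows that $f$ is convex. Constant fields give $f(\pm1)\le0$, and (1) gives $f\ge-o(1)$. Thus $f\to0$ uniformly on $[-1,1]$.

Put $g=f(0)$ and choose $h\in\partial f(0)$. The constants of Theorem 1 are
$$g_\varepsilon=g/(k\eta)^2,\qquad h_\varepsilon=h/(k\eta)^2.$$
With this choice,
$$G_\varepsilon=(k\eta)^{-1}L^{1-d}\mathcal E,\qquad \mathcal E(u):=E_h(u;D)-g|D|.$$

Choose $t^\pm\in\partial f(\pm\gamma)$ and write $t^\pm=t^0\pm\mu$. Then $t^-\le h\le t^+$, and all these numbers are $o(1)$. The central step of the proof will be to show that $\mu=o(1/N)$.

Let $m_t=\min E_t(\cdot\,;\mathbb T)$ and
$$e(t)=N^{-d}\,\mathbb Em_t=\inf_\rho\,(f(\rho)-t\rho).$$
The function $e$ is $M$-Lipschitz, and $e(h)=g$. Testing $e(t^0)$ with $\rho=\pm\gamma$ gives $e(t^0)\le e(t^\pm)+\gamma\mu$, that is,
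$$e(t^\pm)+\mu\ge e(t^0)+\kappa\mu.\tag{4}$$

Take fields $u^\pm$ that realize $f(\pm\gamma)$ up to $N^{-2}$. Conjugating them by a uniform random lattice translation, we may assume that their joint law with the medium is $\mathbb Z^d$-invariant. Then for every cube $q$,
$$\mathbb EE_{t^\pm}(u^\pm;q)\le e(t^\pm)+N^{-2}.$$
By (1), $\mathbb E\bar E(u^\pm;q)=o(1)$. Since the mean of $u^\pm$ is $\pm\gamma$, (A2) gives $\mathbb E\int_q|u^\pm\mp1|=\kappa+o(1)$.

For a deterministic region $A$, put $v_A^\pm=\pm1+\phi_{\partial A}(u^\pm\mp1)$ on $A$. This differs from $u^\pm$ only on cubes touching $\partial A$. On each of these, $\mathbb E\bar E(v_A^\pm;q)\le C\kappa$ by (3) and (A2). So (1) gives, for small $\varepsilon$,
$$\mathbb EE_{t^\pm}(v_A^\pm;A)\le(e(t^\pm)+N^{-2})|A|+C\kappa|\partial A|,\qquad\mathbb E\int_A|v_A^\pm\mp1|\le2\kappa|A|.\tag{5}$$

Define
$$Z^\pm(A)=\mathbb E[m_{t^\pm}\,|\,\mathcal F_A]-\mathbb Em_{t^\pm}.$$

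**Lemma 3.** *Almost surely, for every region $A$ and every $v\in H^1(\mathbb T;I)$ equal to $\pm1$ outside $A$,*
$$E_{t^\pm}(v;A)\ge e(t^\pm)|A|+Z^\pm(A)-C\kappa|\partial A|-N^{d-2}.$$

*Proof.* Let $m^\pm(A)$ be the infimum of the left side. It is $\mathcal F_A$-measurable, while $m^\pm(A^c)$ is independent of $\mathcal F_A$. Gluing competitors gives $m_{t^\pm}\le m^\pm(A)+m^\pm(A^c)$. Hence
$$e(t^\pm)N^d+Z^\pm(A)\le m^\pm(A)+\mathbb Em^\pm(A^c).$$
Now apply (5) to $A^c$. ∎

**The slopes in case (iii).** Here $t^\pm=h=0$. If $W\ge0$, then $f=0$ on $[-1,1]$, so also $g=0$. If $W$ is even, then $f$ is even and minimal at $0$. Replacing a nearly optimal field for $f(0)$ by its absolute value preserves the energy and gives a mean of at least $1-o(1)$. So $f$ is constant on $[-1+\kappa/2,1-\kappa/2]$ for small $\varepsilon$.

## 4. Uniform control of the fluctuations

In Sections 4–6, $r$ and $R$ denote powers of two in $[1,\sqrt N]$. Note that $r^{-2}N^d\ge N^{d-1}$. An *$r$-set* is a region all of whose connected components have diameter at least $r$.

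**Lemma 4.** *W.h.p., the following hold simultaneously for all $r$ and all $r$-sets $\Gamma$.*

*(a) $\zeta(\Gamma)\le o(1)(|\Gamma|+r^{-2}N^d)$. The same is true for any other i.i.d. family with the properties in Lemma 1.*

*(b) In cases (i), (ii) and (iv), $|Z^\pm(A)|\le o(1)(|\Gamma|+r^{-2}N^d)$ for every region $A$ with $\partial A\subset\Gamma$.*

*Proof.* Fix $r$ and a power of two $P\in[r^{-2}N^d,N^d]$. There are $O(\log^2N)$ such pairs. It therefore suffices to prove the bound $o(1)P$ for $|\Gamma|\le P$, with failure probability $O(1/N)$.

*Counting.* For a power of two $s\le r$, let $\Gamma^s$ be the family of dyadic $s$-cubes overlapping $\Gamma$. The triple of each such cube contains at least $s$ cubes of $\Gamma$, so $\#\Gamma^s\le CP/s$. There are at most $2^{(N/r)^d}$ choices of $\Gamma^r$. Given $\Gamma^{2s}$, there are at most $e^{CP/s}$ choices of $\Gamma^s$. Hence $\Gamma^s$ takes at most
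$$\exp\big(CPr^{2-d}+CP/s\big)\tag{6}$$
values.

*Proof of (a).* By (6), there are at most $e^{CP}$ sets $\Gamma$. Choose $\beta\to\infty$ so slowly that $\mathbb Ee^{\beta\zeta_q}\le2$. Then $\mathbb P(\zeta(\Gamma)>C'P/\beta)\le2^Pe^{-C'P}$. Take $C'$ large and use a union bound.

*Proof of (b).* Let $\mathcal A$ be the class of regions in question. It contains $\emptyset$, and $|\partial A|\le2dP$ on $\mathcal A$. Let $\xi_q$ be independent standard Gaussians, $\xi(A)=\sum_{q\subset A}\xi_q$, and $\mathsf w=\mathbb E\max_{\mathcal A}\xi(A)$.

By Lemma 2(b), the increments of $Z^\pm/\varsigma$ are subgaussian in the canonical metric of $\xi$, whose diameter is at most $N^{d/2}$. Generic chaining and Talagrand's majorizing measure theorem [V, Theorems 8.5.5 and 8.6.1] therefore give
$$\max_{\mathcal A}|Z^\pm|\le C\varsigma(\mathsf w+xN^{d/2})\quad\text{with probability at least }1-2e^{-x^2}.$$
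Take $x=\sqrt{\log N}$. It remains to show that $\mathsf w\le CP(\log N)^{3/4}$ for $d=2$, and $\mathsf w\le CP$ for $d\ge3$.

For $d=2$ we use the following bound from [DW, Proposition 2.2 and the argument after it]. In a planar box of side $N$,
$$\mathbb E\max_{A\ne\emptyset}\frac{|\xi(A)|}{|\partial A|}\le C(\log N)^{3/4}.$$
It is stated there for connected sets, and extends to all sets by summing over components. Cutting the torus open adds at most $4N\le4P$ to the perimeter, so the claim follows.

Let $d\ge3$. For a power of two $\ell\le N$, let $A_\ell$ be the union of the dyadic $\ell$-cubes in which $A$ has density greater than $1/2$. Apply the relative isoperimetric inequality in $\ell$-cubes and in pairs of adjacent $\ell$-cubes. It shows that $|A\triangle A_\ell|\le C\ell P$, and that $\partial A_\ell$ consists of at most $CP\ell^{1-d}\le CP\ell^{-2}$ faces of side $\ell$. Each of these faces belongs to an $\ell$-cube overlapping $\Gamma$.

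If $\ell^2\le r$, specify $\Gamma^{\ell^2}$, which by (6) can be done in $e^{CP/\ell^2}$ ways. This leaves at most $CP\ell^d$ candidate faces. If $\ell^2>r$, the whole torus has only $d(N/\ell)^d\le dPr^2\ell^{-d}\le dP\ell^d$ such faces. The boundary determines $A_\ell$ up to complement, so in both cases $A_\ell$ takes at most $\exp(CP\ell^{-2}\log2\ell)$ values.

Since $A_1=A$ and $A_N\in\{\emptyset,\mathbb T\}$, the Gaussian maximal inequality applied to $\xi(A_\ell)-\xi(A_{2\ell})$ yields
$$\mathsf w\le N^{d/2}+C\sum_\ell\big(\ell P\cdot P\ell^{-2}\log2\ell\big)^{1/2}\le CP.\qquad∎$$

## 5. Cutting along large interfaces

This section is deterministic. Let $u$ be tame on $\mathbb T$ or on $D$, and let $U=\mathbb T$ or $U=U_D$ accordingly. Put
$$H(B)=\bar E(u;B\cap\{|u|<\gamma\}).$$
On a cube $q\subset U$, set $\sigma=1$ if $|q\cap\{u\ge0\}|\ge1/2$, and $\sigma=-1$ otherwise. Outside $U$, set $\sigma=1$.

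By (A2), $\int_q|\nabla T_{1/2}u|+|q\cap\{|u|<1/2\}|\le CH(q)$. The negative part of $\sigma T_{1/2}u$ vanishes on half of $q$, so Poincaré's inequality gives
$$|q\cap\{\sigma u<1/2\}|\le CH(q).\tag{7}$$
If $q,q'\subset U$ share a face and have opposite signs, comparing the means of $T_{1/2}u$ on them gives
$$H(q)+H(q')\ge1/C.\tag{8}$$
Also, by (7) and (A2),
$$\bar E(u;U)=o(N^d)\quad\Longrightarrow\quad\|u-\sigma\|_{L^1(U)}=o(N^d).\tag{9}$$

Let $\Sigma$ be the union of $\partial U$ and the jump set of $\sigma$. Write $\mathcal N_i(\cdot)$ for the closed $i$-neighbourhood. Let $K=K(\kappa)$ be a large integer, chosen in Lemma 5. Let $\Gamma_r$ be the union of the components of $\mathcal N_K(\Sigma)$ of diameter at least $r$, and put $\Sigma_r=\Sigma\cap\Gamma_r$. Then $\Gamma_r=\mathcal N_K(\Sigma_r)$ is an $r$-set, and $|\Gamma_r|\le CK^d|\Sigma_r|$.

For $K$ large, every component of $\mathcal N_K(\partial U_D)$ contains a component of $\partial D$, and so has diameter at least $cN$. Hence $\partial U\subset\Sigma_r$.

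Let $\Gamma'$ be a component of $\mathcal N_K(\Sigma)$ of diameter less than $r$. Then $\Sigma\cap\Gamma'$ is a cycle modulo two, contained in a box of side $\operatorname{diam}\Gamma'$. It therefore bounds a region in that box, of volume at most $\operatorname{diam}\Gamma'\cdot|\Sigma\cap\Gamma'|$. This region does not meet $\Gamma_r$, because the components of $\Gamma_r$ avoid its boundary and are too large to lie inside it.

Flip $\sigma$ successively on all these regions, and call the result $\sigma_r$. It agrees with $\sigma$ on $\Gamma_r$ and jumps only on $\Sigma_r$. Grouping components by diameter gives
$$\|\sigma_R-\sigma\|_{L^1}\le4\sum_{r<R}r|\Sigma_r|.\tag{10}$$
Put $A^\pm=U\cap\{\sigma_r=\pm1\}$, so that $\partial A^\pm\subset\Sigma_r$.

**Lemma 5.** *One can choose $K$ so that for every tame $u$ and every $r$ there are a region $B\subset U\cap\Gamma_r$ and a number $\Delta_r\ge0$ with the following properties.*

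*(a) $\Delta_r\ge(1-\kappa)H(B)$ and $|\Sigma_r|\le C(\Delta_r+|\partial U|)$.*

*(b) There is a function $v$, equal to $u$ on $U\setminus\Gamma_r$, whose restriction to $A^\pm$ extends by $\pm1$ to an element of $H^1(\mathbb T;I)$, and such that*
$$\bar E(u;U)-\bar E(v;A^+)-\bar E(v;A^-)\ge(1-\kappa)\Delta_r-C\kappa|\Sigma_r|.$$

*(c) There is $u^\gamma\in H^1(\operatorname{int}U;[-\gamma,\gamma])$, equal to $T_\gamma u$ on $B$ and to $\gamma\sigma_r$ on $U\setminus\Gamma_r$, such that*
$$\int_{U\setminus B}|\nabla u^\gamma|\le\kappa(\Delta_r+|\Sigma_r|).$$

*Proof.* **Step 1: projection onto a well.** For small $\alpha>0$, let $s_1$ minimize $\bar W(s)+\alpha s$ on $[-\gamma,1]$, and let $s_2$ minimize $\bar W(s)-\alpha s$ on $[1,M]$. Let $\Pi^+$ be the projection onto $I^+=[s_1,s_2]$. Define $I^-$ and $\Pi^-$ in the same way at the other well. Then
$$\bar W(s)-\bar W(\Pi^\pm s)\ge\alpha|s-\Pi^\pm s|\qquad\text{whenever }\pm s\ge-\gamma.$$
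As $\alpha\to0$, the intervals $I^\pm$ shrink to $\pm1$. Hence $\omega:=\alpha+|I^+|+|I^-|+\max_{I^+\cup I^-}\bar W$ tends to zero. Fix $\alpha$ so that $\omega$ is sufficiently small in terms of $\kappa$.

On a cube $q\subset U$, put $w=u-\Pi^\sigma u$ and
$$\Delta(q)=\bar E(u;q)-\bar E(\Pi^\sigma u;q)=\int_q\tfrac12|\nabla w|^2_{\mathsf a}+\bar W(u)-\bar W(\Pi^\sigma u).$$
On $\{|u|<\gamma\}$, the integrand is at least $1-\kappa/2$ times the integrand of $\bar E(u)$. On $\{\sigma u\ge\gamma\}$ it is nonnegative. On $\{\sigma u\le-\gamma\}$ it is at least $-\omega$. Moreover, it is everywhere at least
$$\tfrac12|\nabla w|_{\mathsf a}^2+\alpha|w|-C\omega\mathbf 1_{\{\sigma u\le-\gamma\}}.$$
By (7), these bounds give
$$\Delta(q)\ge(1-\kappa)H(q),\qquad\int_q|\nabla w|^2+|w|+|\nabla T_\gamma u|\le C_\kappa\Delta(q).\tag{11}$$

**Step 2: choice of a layer.** Let $B_i=U\cap\mathcal N_i(\Sigma_r)$ and $x_i=|\Sigma_r|+\Delta(B_i)$, where $\Delta$ is summed over cubes. Tameness gives $x_K\le CK^dx_1$. Hence for some $1\le i<K$,
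$$\Delta(B_{i+1}\setminus B_i)\le\big((CK^d)^{1/(K-1)}-1\big)x_i.\tag{12}$$
The factor on the right tends to zero as $K\to\infty$. Put $B=B_i$ and $\Delta_r=\Delta(B)$. Then (a) follows from (8) and (11).

**Step 3: the competitors.** Let $\psi$ be a cut-off with values in $[0,1]$ and $|\nabla\psi|\le C$, equal to $1$ on $\mathcal N_i(\Sigma_r)$ and to $0$ outside $\mathcal N_{i+1}(\Sigma_r)$. Define
$$\tilde u=u-\psi w,\qquad v=\sigma_r+\phi_{\Sigma_r}(\tilde u-\sigma_r),\qquad u^\gamma=\psi T_\gamma u+(1-\psi)\gamma\sigma_r.$$
Since $\sigma=\sigma_r$ on $\Gamma_r$, the functions $v$ and $u^\gamma$ have the stated regularity and boundary values.

Replacing $u$ by $\tilde u$ lowers $\bar E$ by $\Delta_r$ on $B$. On a cube of $B_{i+1}\setminus B$, it raises $\bar E$ by at most $C\int_q(|\nabla w|^2+|w|)$. Indeed, $\bar W$ is Lipschitz, $\nabla w=0$ a.e. on $\{w=0\}$, and $\nabla u=\nabla w$ a.e. on $\{w\ne0\}$. By (11) and (12), the total increase is at most $\kappa x_i$ when $K$ is large.

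The functions $v$ and $\tilde u$ differ only on $B_1$, where both take values in $I^\sigma$. By (3), replacing $\tilde u$ by $v$ costs at most $C\omega|\Sigma_r|$. This proves (b).

Finally, on $B_{i+1}\setminus B$ we have $|\nabla u^\gamma|\le|\nabla T_\gamma u|+C|w|$. So (11) and (12) give (c). ∎

## 6. Proof of Theorem 1

### Step 1. An inequality at all scales

We claim that w.h.p., for both choices of $U$, all tame $u$ and all $r$,
$$\begin{aligned}E_{t^0}(u;U)-e(t^0)|U|\ \ge\ &(1-C\kappa)\Delta_r-C\kappa|\partial U|-o(1)r^{-2}N^d\\&+\mu\big(\kappa|U|-\|u-\sigma_r\|_{L^1(U)}\big).\end{aligned}\tag{13}$$

Take $v$ from Lemma 5, and write $\mathcal R$ for any error of size $o(1)(|\Sigma_r|+r^{-2}N^d)$. On $U\cap\Gamma_r$, both $u$ and $v$ have $\bar E\le C|\Gamma_r|$. So (1), Lemma 4(a) and Lemma 5(b) give
$$E_{t^0}(u;U)\ge\sum_\pm E_{t^0}(v;A^\pm)+(1-\kappa)\Delta_r-C\kappa|\Sigma_r|-\mathcal R.$$
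We have $E_{t^0}(v;A^\pm)=E_{t^\pm}(v;A^\pm)\pm\mu\int_{A^\pm}v$. In cases (i), (ii) and (iv), Lemmas 3 and 4(b) therefore give
$$E_{t^0}(v;A^\pm)\ge(e(t^\pm)+\mu)|A^\pm|-\mu\int_{A^\pm}|v-\sigma_r|-C\kappa|\Sigma_r|-\mathcal R.$$
Replacing $v$ by $u$ in the integral costs $C\mu|\Gamma_r|=\mathcal R$. Now (4) and Lemma 5(a) yield (13).

In case (iii) we have $t^0=\mu=0$. On $A^-$, replace $v$ by $-v$ if $W$ is even. If $W\ge0$, replace it by $1$; in this case $W(\cdot,\pm1)=0$. The energy does not increase, and the new function extends by $1$ outside $U$. Apply Lemma 3 to the deterministic region $U$, for which $Z^+(U)=o(N^{d-1})$ w.h.p. by Lemma 2(b). This gives (13) again.

### Step 2. Coexistence: $\mu=o(1/N)$

Let $\kappa$ be so small that $C\kappa<1/2$ in (13). Take $U=\mathbb T$, and let $u$ minimize $E_{t^0}$. By Lemma 2, $u$ is tame, and w.h.p. the left side of (13) is $o(N^{d-1})$. Lemma 5(a) then gives, for all $r$,
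$$|\Sigma_r|\le C\mu N^d+o(1)r^{-2}N^d.$$
Also $\bar E(u;\mathbb T)=o(N^d)$ by (1).

Let $R$ be the largest power of two with $R^{-2}\ge\mu+1/N$. Then $R\le\sqrt N$ and $\mu R\le\sqrt\mu\to0$. By (9) and (10),
$$\|u-\sigma_R\|_{L^1}\le(C\mu R+o(1))N^d=o(N^d).$$
Now use (13) with $r=R$ and discard $\Delta_R$. We obtain
$$\mu(\kappa-o(1))\le o(1)R^{-2}\le o(1)(\mu+1/N).$$
This is an inequality between deterministic numbers, and it gives $\mu=o(1/N)$.

Consequently we may replace $t^0$ or $t^\pm$ by $h$, and $e(t^0)$ or $e(t^\pm)$ by $g$, at a total cost of $o(N^{d-1})$. Combining (13) with (2), w.h.p., for all tame $u$ on $D$ and all $r$,
$$\mathcal E(u)\ge(1-C\kappa)\Delta_r-C\kappa N^{d-1}-o(1)r^{-2}N^d.\tag{14}$$

### Step 3. Compactness and the lower bound

Let $\Phi'=\sqrt{2\bar W}$, and put
$$\zeta_q'=\sup_{u\in H^1(q;I)}\Big(\Big|\int_q\nabla\Phi(T_\gamma u)\Big|_{\bar{\mathsf a}}-\bar E(u;q\cap\{|u|<\gamma\})\Big).$$
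These variables are i.i.d. and nonnegative, and they are bounded by the divergence theorem.

They also tend to zero almost surely on the unit cube. Indeed, for near-maximizers, $T_\gamma u$ is bounded in $H^1(q)$. If $w$ is a weak limit, then (H) and Fatou's lemma bound the lower limit of the subtracted energy from below by
$$\int_q\tfrac12|\nabla w|^2_{\bar{\mathsf a}}+\bar W(w)\mathbf 1_{\{|w|<\gamma\}}\ge\Big|\int_q\nabla\Phi(w)\Big|_{\bar{\mathsf a}},$$
and the right side is the limit of the first term. So Lemma 4(a) applies to $\zeta'$.

Pass to a subsequence along which, almost surely, all the high-probability statements above eventually hold for each small $\kappa=1/n$. Fix such a realization, and let $\mathcal E(u_\varepsilon)\le CN^{d-1}$. Constants may now depend on this bound.

By (1) and (2), $\inf\mathcal E\ge-o(N^d)$. Let $u$ minimize $\mathcal E+\|\cdot-u_\varepsilon\|_{L^1(D)}$. Then $u$ is tame, $\mathcal E(u)\le\mathcal E(u_\varepsilon)$, and $\|u-u_\varepsilon\|_{L^1}=o(N^d)$. Moreover $\bar E(u;U_D)=o(N^d)$. By (14) and Lemma 5(a),
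$$\Delta_r+|\Sigma_r|\le CN^{d-1}+o(1)r^{-2}N^d.$$
Take $R\asymp\sqrt N$. Then (9) and (10) give
$$\|u-\sigma_R\|_{L^1(U_D)}=o(N^d),\qquad\Delta_R+|\Sigma_R|\le CN^{d-1}.$$
After rescaling to $\Omega$, the functions $\sigma_R\mathbf 1_{U_D}$ are bounded in $BV$. This proves compactness, with limits $u_0\in BV(\Omega;\{\pm1\})$.

For the lower bound, use Lemma 5(c) with $r=R$. Since $|\Gamma_R|=o(N^d)$, the rescaled $u^\gamma$ converge to $\gamma u_0$. Also $\int|\nabla\Phi(u^\gamma)|\le CN^{d-1}$. Let $\xi\in C_c^1(\Omega;\mathbb R^d)$ satisfy $|\xi|_{\bar{\mathsf a}^{-1}}\le1$. Freezing $\xi(x/L)$ on each cube of $B$ gives
$$\begin{aligned}\int\xi(x/L)\cdot\nabla\Phi(u^\gamma)&\le H(B)+\zeta'(\Gamma_R)+(C\kappa+o(1))N^{d-1}\\&\le\mathcal E(u_\varepsilon)+(C\kappa+o(1))N^{d-1}.\end{aligned}$$
The second line uses Lemmas 4(a) and 5(a), and (14). Divide by $L^{d-1}$, integrate by parts, let $\varepsilon\to0$, and take the supremum over $\xi$. We get
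$$\frac{\Phi(\gamma)-\Phi(-\gamma)}{c_W}F_0(u_0)\le\liminf G_\varepsilon(u_\varepsilon)+C\kappa.$$
Letting $\kappa\to0$ proves the lower bound. In particular, $\liminf_\varepsilon\inf G_\varepsilon\ge0$.

### Step 4. The upper bound

By the usual approximation [Mo] and Reshetnyak's continuity theorem, it suffices to treat countably many $\chi=2\mathbf 1_S-1$, with $S\subset\mathbb R^d$ smooth and bounded and $\mathcal H^{d-1}(\partial S\cap\partial\Omega)=0$.

Fix $\tau>0$. Take a smooth, nearly optimal one-dimensional profile with values in $[-1,1]$, equal to $\pm1$ outside a bounded interval. Compose it with the signed distance to $L\partial S$ in the metric $\bar{\mathsf a}^{-1}$. This is the standard Modica–Mortola construction. It gives a function $p$ with $\|p\|_{C^2}\le C_\tau$, equal to $\chi(\cdot/L)$ beyond distance $C_\tau$ from $L\partial S$, and such that
$$\int_D\tfrac12|\nabla p|^2_{\bar{\mathsf a}}+\bar W(p)\le(F_0(\chi)+\tau+o(1))L^{d-1}.$$

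Let $A^\pm$ now be the union of the cubes of $U_D$ on which $p\equiv\pm1$. Define a random competitor in three pieces.

* On $A^\pm$, use $v^\pm_{A^\pm}$ from (5). Here $|\partial A^\pm|\le C_\tau N^{d-1}$.
* On each of the remaining $O(N^{d-1})$ cubes $q$ of $U_D$, nearly minimize $\bar E$ among $I$-valued functions in $p+H_0^1(q)$. By (H), truncation and (1), the expectation of $E_h$ is at most $\int_q(\frac12|\nabla p|^2_{\bar{\mathsf a}}+\bar W(p))+o(1)$. The error is uniform in $q$, because the translates of the restrictions $p|_q$ lie in a compact subset of $H^1$.
* On $D\setminus U_D$, use $p$. Only $o(N^{d-1})$ of these cubes meet the transition layer, so by (1) and (A1) the expected contribution is $o(N^{d-1})$.

For $n\in\mathbb N$, let $X_\varepsilon=\min_u\{G_\varepsilon(u)+n\|u-\chi\|_{L^1(\Omega)}\}$. By (5) and Step 2,
$$\limsup\mathbb EX_\varepsilon\le F_0(\chi)+\tau+(C_\tau+Cn)\kappa.$$
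Let $\kappa\to0$ and then $\tau\to0$. By Lemma 2(b), $X_\varepsilon-\mathbb EX_\varepsilon\to0$ in probability. So along a further subsequence, almost surely, $\limsup X_\varepsilon\le F_0(\chi)$ for all $n$ and all our $\chi$. Since $\liminf\inf G_\varepsilon\ge0$, a diagonal choice of minimizers is a recovery sequence.

### Step 5. The mass constraint

Let $u\in BV(\Omega;\{\pm1\})$ be nonconstant. Let $u_\varepsilon$ and $u_\varepsilon^+$ be recovery sequences for $u$ and for the constant $1$. Suppose $\int u_\varepsilon<\int u$; the other case is symmetric. Take a density point $x_0\in\Omega$ of $\{u=-1\}$. Put $\vartheta=\pi\min\{1,(\rho-|x-x_0|)_+/\varepsilon\}$ and
$$u',u''=\tfrac12(u_\varepsilon+u_\varepsilon^+)\pm\tfrac12(u_\varepsilon-u_\varepsilon^+)\cos\vartheta.$$
The parallelogram law, (3) and (A1) give
$$G_\varepsilon(u')+G_\varepsilon(u'')\le G_\varepsilon(u_\varepsilon)+G_\varepsilon(u_\varepsilon^+)+C(\rho+\varepsilon)^{d-1}.$$
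The mass of $u'$ is continuous in $\rho$ and equals $\int u_\varepsilon$ at $\rho=0$. For each fixed $\rho>0$ it eventually exceeds $\int u$. So some $\rho_\varepsilon\to0$ gives $\int u'=\int u$. Since $\liminf G_\varepsilon(u'')\ge0$, the functions $u'$ form a recovery sequence. ∎

## 7. Proof of Theorem 2

We return to the original variables. Suppose that, along a sequence, $\eta|\log\varepsilon|^{3/4}\ge\beta>0$ and $G_\varepsilon$ Γ-converges to $F_0$ almost surely. Write $o_P(1)$ for terms tending to zero in probability.

Choose measurable $u^\pm\to\pm1$ in $L^1$ with $G_\varepsilon(u^\pm)\to0$. By (1) and (2), $\varepsilon^2\int|\nabla u^\pm|^2=o_P(1)$ on compact subsets of $\Omega$.

In suitably translated coordinates, choose $S_0=(0,\ell)\times(-\ell,0)$ such that all the squares $S_0+x_0$, $x_0\in[0,\ell]^2$, lie in a compact subset of $\Omega$. By the liminf inequality, for every deterministic $\rho_\varepsilon\to0$,
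$$\inf\Big\{G_\varepsilon(u):\min_{x_0,\pm}\|u\mp(2\mathbf 1_{S_0+x_0}-1)\|_{L^1}\le\rho_\varepsilon\Big\}\ge4\ell c_W-o_P(1).\tag{15}$$
This statement depends only on the law of the medium. We shall contradict it.

### Step 1. A random curve

Fix a small $s>0$. The constants $c,C$ below do not depend on $s$. Let $\ell_i=10^{-i}\ell$, let $n\asymp|\log\varepsilon|$ be the largest index with $\ell_n\ge\sqrt\varepsilon$, and put $\alpha=s/\sqrt n$.

For $1\le i\le n$, divide $(0,\ell)$ into intervals $J$ of length $\ell_i$, said to have level $i$. Take independent fair signs $b_J$ and a uniform point $x_0\in\delta\mathbb Z^2\cap[0,\ell]^2$, all independent of the medium. Put
$$\varphi_i=\alpha\sum_{\operatorname{level}(J)\le i}b_J\operatorname{dist}(\cdot,J^c),\qquad S=x_0+\{0<x_1<\ell,\ -\ell<x_2<\varphi_n(x_1)\}.$$
Then $\|\varphi_n\|_\infty\to0$. The derivatives of the summands are orthogonal, so $\int|\varphi_n'|^2=s^2\ell$ and $\operatorname{Per}S\le4\ell+s^2\ell/2$.

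For $J$ of level $i$, consider the parallelogram
$$\{x_1\in\text{middle half of }J,\ |x_2-\varphi_{i-1}(x_1)|<\alpha\ell_i/8\}.$$
Choose in it a set of exactly $n_i$ cells, where $n_i\asymp\alpha\ell_i^2/\delta^2$ is odd, by a rule that depends only on the signs of lower levels. Translate this set by $x_0$ and call it the *core* $C_J$.

The parallelogram has vertical distance at least $\alpha\ell_i/8$ from the graph of $\varphi_i$. All later graphs and parallelograms lie within vertical distance $\sum_{i'>i}\alpha\ell_{i'}/2\le\alpha\ell_i/18$ of that graph. Hence the cores are disjoint. Moreover, $C_J\subset S$ if $b_J=1$, and $C_J\subset S^c$ if $b_J=-1$. Since $|\varphi_n'|\le\sqrt n$, the cores are at distance $\gg\varepsilon$ from $\partial S$.

### Step 2. The energy in the original medium

Take a Lipschitz profile $p_0$ with values in $[-1,1]$, equal to $\pm1$ outside $[-R_0,R_0]$, and with one-dimensional energy at most $c_W+s^2$. Let $\varrho$ be the signed distance to $\partial S$, positive in $S$, divided by $\varepsilon$. Put
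$$u_S=p_0(\varrho)+\sum_\pm\min\{1,(\pm\varrho-R_0)_+\}(u^\pm\mp1).$$
Define $u_{S^c}$ in the same way with $-\varrho$. Outside the strip $\{|\varrho|\le R_0+1\}$, these two functions are $u^+$ and $u^-$ in some order.

Because of the shift $x_0$, each rescaled cube meets the strip with probability $O(\varepsilon)$, independently of the medium. So, in the units of Section 2, the sum of $\zeta_q+\int_q(|\nabla u^\pm|^2+|u^\pm\mp1|)$ over the cubes meeting the strip is $o_P(1)N$.

The polygon $S$ has $O(\varepsilon^{-1/2})$ vertices, and each contributes $O(\varepsilon)$ to the homogenized energy of $p_0(\varrho)$. Hence (1) gives
$$G_\varepsilon(u_S)+G_\varepsilon(u_{S^c})\le G_\varepsilon(u^+)+G_\varepsilon(u^-)+2(c_W+s^2)\operatorname{Per}S+o_P(1).$$
Applying (15) to $u_{S^c}$, we obtain
$$G_\varepsilon(u_S)\le4\ell c_W+Cs^2+o_P(1).\tag{16}$$

### Step 3. A more favourable medium with the same law

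Put $w_z(\pm1)=\int_YW_z(y,\pm1)\,dy$. Let $\tau_z=1$ if $w_z(1)-w_z(-1)$ is below its median and $\tau_z=-1$ if it is above. Break ties at random so that $\tau_z$ is a fair sign. This difference has mean zero and is not almost surely zero, so
$$\nu:=-\mathbb E\big[\tau_0(w_0(1)-w_0(-1))\big]>0.$$

Let $T_J=\sum_{z\in C_J}\tau_z$. Whenever $b_JT_J<0$, choose uniformly $|T_J|$ of the cells of $C_J$ with $\tau_z=-b_J$. Resample $(W_z,\tau_z)$ in these cells, conditionally on $\tau_z=b_J$. Call the new medium $\tilde W$, and its energy $\tilde G_\varepsilon$.

The new signs in $C_J$ are exchangeable and have sum $b_J|T_J|$. So, given $(b,x_0)$, the new medium has the original law conditioned on the event
$$\mathcal M_b=\{\text{the majority sign in }C_J\text{ is }b_J\text{ for every }J\}.$$
For fixed $x_0$, the events $\mathcal M_b$ are equally likely, because the cores are disjoint. They partition the sample space, because each core is determined by the signs of lower levels. Hence $\tilde W$ has the same law as $W$.

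### Step 4. The energy gain

Put
$$\Theta=\frac{\delta^2}\varepsilon\sum_{i=1}^n10^i\sqrt{n_i}\asymp\sqrt s\,\eta\,n^{3/4},\qquad\text{so that}\quad\Theta\ge c\beta\sqrt s.$$
On $C_J$ we have $u_S=u^{b_J}$. Write $\tilde G_\varepsilon(u_S)-G_\varepsilon(u_S)=D_0+D_1$, where
$$D_0=\frac{\delta^2}\varepsilon\sum_J\ \sum_{z\in C_J\text{ resampled}}\big(\tilde w_z(b_J)-w_z(b_J)\big).$$
Each summand has conditional mean $2b_J\mathbb E[\tau_0w_0(b_J)]$, whose average over $b_J=\pm1$ is $-\nu$. Given $(b,x_0)$, the expected number of resampled cells in $C_J$ is $\frac12\mathbb E|T_J|\asymp\sqrt{n_i}$, whatever $b$ is. Thus $\mathbb ED_0\le-c\Theta$. Minkowski's inequality gives $\|D_0\|_{L^2}\le C\Theta$. By the second moment method,
$$\mathbb P(D_0\le-c\Theta/2)\ge c'>0.$$

To bound $D_1$, let $\hat W$ be an independent copy of $W_0$, and let $\hat{\mathbb E}$ average over it. With $u^\pm$ evaluated at the point of cell $z$ corresponding to $y$, put
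$$r_z=\sum_\pm\int_Y|W_z(y,u^\pm)-W_z(y,\pm1)|+2\hat{\mathbb E}|\hat W(y,u^\pm)-\hat W(y,\pm1)|\,dy.$$
Then $r_z\le C$. Since $u^\pm\to\pm1$, the splitting in the proof of Lemma 1 shows that the average of $\mathbb Er_z$ over the cells in $\Omega$ tends to zero. Because of the shift $x_0$, the average $\bar r_J$ of $r_z$ over $C_J$ therefore satisfies $\mathbb E\bar r_J^2=o(1)$, uniformly in $J$.

Given $(W,\tau,b,x_0)$, each cell of $C_J$ is resampled with probability at most $2|T_J|/n_i$. The law of a resampled potential has density at most $2$ with respect to that of $W_0$. By the Cauchy–Schwarz inequality,
$$\mathbb E|D_1|\le\frac{\delta^2}\varepsilon\sum_J2\,\mathbb E\big[|T_J|\bar r_J\big]=o(\Theta).$$

Together with (16), this shows that, with probability bounded away from zero,
$$\tilde G_\varepsilon(u_S)\le4\ell c_W+Cs^2-c\beta\sqrt s.$$
For small $s$, this contradicts (15) for the medium $\tilde W$. ∎

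## 8. Proof of Theorem 3

Let $\Psi(\cdot,s)=\nabla\Delta^{-1}(W(\cdot,s)-\bar W(s))$ and $b=\partial_s\Psi$, so that $Q(s)=\frac12\int_Y|b(y,s)|^2dy$. The operator $\nabla\Delta^{-1}$ is convolution with an integrable kernel, so $\Psi\in L^2(Y;C^1(I))$.

Put $\eta'=k\eta^2=\eta(1+o(1))$. Integrating $\operatorname{div}[\Psi(kx,u(x))]$ over the torus gives
$$E_0(u;\mathbb T)=\int_{\mathbb T}\tfrac12|\nabla u|^2+(k\eta)^2\bar W(u)-\eta'\,b(kx,u)\cdot\nabla u.\tag{17}$$
This holds first for $W$ smooth in $y$, and then in general by mollification.

Completing the square yields $E_0(u;\mathbb T)\ge-\frac12\eta'^2\int|b(kx,u)|^2$. By (1), nearly optimal fields for $f(\rho)$ with $|\rho|\le1$ have $\mathbb E\bar E(u;\mathbb T)=o(N^d)$. Apply Lemma 1 to the integrand $\frac12|b|^2$, and then use (A2) and the continuity of $Q$. Uniformly in $\rho$, we get
$$N^{-d}\,\mathbb E\int\tfrac12|b(kx,u)|^2=N^{-d}\,\mathbb E\int Q(u)+o(1)=Q_\rho+o(1),$$
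where $Q_\rho=\frac{1+\rho}2Q(1)+\frac{1-\rho}2Q(-1)$. Hence $f(\rho)\ge-\eta^2(Q_\rho+o(1))$.

Conversely, test (17) with $u=\pm1+\eta^2\varphi(kx)$, where $\varphi$ is smooth and periodic. Since $M>1$, this is admissible and $\bar W'(\pm1)=0$. So $\bar W(u)=o(\eta^2)$, and
$$N^{-d}E_0(u;\mathbb T)=\eta^2\int_Y\Big(\tfrac12|\nabla\varphi|^2-b(y,\pm1)\cdot\nabla\varphi\Big)dy+o(\eta^2).$$
We may take $\varphi$ of mean zero, so that $u$ has mean $\pm1$. Since $b(\cdot,\pm1)$ is a periodic gradient, the infimum of the integral over $\varphi$ is $-Q(\pm1)$. By convexity, $f(\rho)\le-\eta^2(Q_\rho-o(1))$ on $[-1,1]$.

Thus the convex functions $f/\eta^2$ converge uniformly on $[-1,1]$ to the affine function $-Q_\rho$. Their values and subgradients at $0$ converge too, which gives the formula for $g_\varepsilon\pm h_\varepsilon$.

Finally, if $\eta^2/\varepsilon=\delta^2/\varepsilon^3\to\lambda$, then $F_\varepsilon-G_\varepsilon$ converges uniformly on $I$-valued functions to an $L^1$-continuous affine functional. On $\{\pm1\}$-valued functions this functional equals $-\lambda\int_\Omega Q(u)$. The last assertion now follows from Theorem 1. ∎
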